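\documentclass[12pt,a4paper]{article}
\usepackage[DIV=13]{typearea}
\usepackage{amssymb,amsmath,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\title{Maximum likelihood for fractional trends and cycles\\ up to perfect correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We determine when exact Gaussian maximum likelihood is valid in the fractional trend-cycle model of Hartl, Tschernig and Weber if the correlation $\rho$ of the shocks may lie anywhere in $[-1,1]$. We derive the almost sure limit of the log likelihood for every integration order $d>0$ and every lag length, with an unknown linear trend. Besides the Kullback--Leibler term, the limit contains a positive term that is carried by a random set of perfectly correlated, nonfundamental models. The estimator restricted by a floor of order $\delta_n$ on $1-\rho^2$ is consistent at every identified parameter if $\log\delta_n=o(n)$. For $d\le2$ this condition is also necessary as soon as the parameter set contains a nonfundamental model. In the same range of $d$, the marginal likelihood needs no floor with up to two lags, and it can fail with three. Under a subexponential floor we obtain an efficient normal limit for $|\rho|<1$, and projected normal, normal or mixed normal limits for $|\rho|=1$.

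\paragraph{JEL-Classification.} C13, C22, C51, E32

\section{Introduction}

Correlated unobserved components (UC) models split a macroeconomic series into a trend and a cycle whose shocks may be dependent. Since \citet{MNZ}, the estimated correlation $\rho$ has often been close to $-1$, and the case $|\rho|=1$ is used as a model in its own right \citep{ALS}. \citet{HTW}, henceforth HTW, let the trend be fractionally integrated of unknown order $d$ and let the cycle be an autoregression of order $p$ in the fractional lag operator of \citet{Joh}. Their main theoretical statement is that the model is identified for $d\ne1$ and that the exact maximum likelihood (ML) estimator is consistent and asymptotically normal. They state no restriction on $\rho$, and six of the eight correlations in their main table lie between $-0.92$ and $-1$.

HTW replace the exact likelihood by the conditional sum of squares of an invertible reduced form and then appeal to \citet{HR} and \citet{Nie}. That theory covers arbitrarily large ranges of $d$, and \citet{HN} add deterministic trends to it. For fractional UC models, \citet{HTWb} study ML estimation with independent noise and $d<3/2$, and \citet{Har21} studies the conditional sum of squares for a fractional trend plus independent noise. This line of work is continued in \citet{Har23}. We know of no result for the exact likelihood on a parameter set that reaches $|\rho|=1$.

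In this paper we show that the exact likelihood is not equivalent to a sum of squares near this boundary, and we compute the difference. At $|\rho|=1$ the series is driven by a single shock. Its transfer function may have zeros in the unit disk, in which case the model is nonfundamental \citep{LR}. Each such zero $z_j$ raises the log likelihood by up to $n\log(1/|z_j|)$, provided that the power series of the detrended data vanishes at all of them. An estimated intercept arranges this for one zero in every sample. Otherwise it happens on a random set of parameters.

Our first contribution is the almost sure limit of the log likelihood, including this term, for the profile likelihood, the likelihood with known mean, and the marginal likelihood. The second is a condition for consistency that is sufficient for all $d$ and necessary for $d\le2$. It allows $|\rho|$ to approach one at any subexponential rate, and it allows the true correlation to be $\pm1$. The third is the limit distribution, both in the interior and on the boundary. Along the way we correct the identification statement of HTW, which fails at $d=1/2$ and at $d=2$.

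Several ingredients are classical. The regularization of a spectral density by a small constant goes back to \citet{Han}. Exponentially small singular values of Toeplitz matrices are treated in \citet{BG}, and zeros of random analytic functions appear in the related perturbation problem of \citet{BZ}. Projected normal limits are due to \citet{Che}, see also \citet{And}. Unbounded likelihoods of ARMA models are studied by \citet{DP}, and \citet{SH} and \citet{FKV} compare profile and marginal likelihoods in UC models. \citet{Wad} explains estimates $|\hat\rho|=1$ by a trend variance that is truly zero. The mechanism found here is different, since it operates at regular, identified parameters.

Section \ref{sec:model} sets up the model and discusses identification. Section \ref{sec:est} states the results on the likelihood and its maximizer, section \ref{sec:app} relates them to the published estimates, and section \ref{sec:con} concludes. The proofs are in the appendix.

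\section{The fractional trend-cycle model}\label{sec:model}

We observe
\begin{equation}\label{model}
y_t=\sum_{0\le j<q}\mu_jt^j+x_t+c_t,\qquad \Delta_+^dx_t=\eta_t,\qquad \phi(L_d)c_t=\varepsilon_t,\qquad t=1,\dots,n.
\end{equation}
All processes are zero for $t\le0$, the operator $\Delta_+^d$ is $(1-L)^d$ truncated accordingly, $L_d=1-\Delta_+^d$, and $\phi(z)=1-\phi_1z-\dots-\phi_pz^p$. The pairs $(\eta_t,\varepsilon_t)$ are i.i.d.\ centered Gaussian with standard deviations $\sigma_\eta,\sigma_\varepsilon>0$ and correlation $\rho\in[-1,1]$. HTW have $q=2$. We also allow $q=1$ and $q=0$, which correspond to a known slope and a known mean.

Let $\DD$ be the open unit disk, let $\TT$ be the unit circle, and let $\int$ denote the mean over $\TT$. Put $w_d(z)=(1-z)^d$. As in HTW, $d>0$ and the cycle is stable, that is, $\phi(1-w_d)$ has no zero in $\DD\cup\TT$. We use the coordinates
\[
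\theta=(\psi,\delta),\qquad \psi=(d,\phi_1,\dots,\phi_p,\sigma_\varepsilon,\beta),\qquad \beta=\rho\sigma_\eta,\qquad \delta=\sigma_\eta^2(1-\rho^2),
\]
and denote the set of all admissible $\theta$ by $\Xi$. Then $\varepsilon_t=\sigma_\varepsilon\xi_t$ and $\eta_t=\beta\xi_t+\sqrt\delta\,\tilde\xi_t$ with independent standard normal shocks $\xi_t,\tilde\xi_t$.

Let $T(F)$ be the $n\times n$ Toeplitz matrix of the Fourier or Taylor coefficients of $F$. For functions analytic in $\DD$ it is lower triangular and multiplicative in $F$. With $X$ the matrix of deterministic regressors, \eqref{model} reads
\begin{equation}\label{red}
T(w_d)(y-X\mu)=T(a_\theta)\xi+\sqrt\delta\,\tilde\xi,\qquad a_\theta=\beta+\frac{\sigma_\varepsilon w_d}{\phi(1-w_d)}.
\end{equation}
The covariance matrix of this vector, its limiting spectrum, and the pseudo-spectrum of $y_t$ are
\[
\Sigma_\theta=T(a_\theta)T(a_\theta)'+\delta I,\qquad f_\theta=|a_\theta|^2+\delta,\qquad g_\theta=f_\theta/|w_d|^2 .
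\]
The true parameter is $\theta_0$, and we abbreviate $f_0=f_{\theta_0}$, $g_0=g_{\theta_0}$ and so on.

We call $\theta$ \emph{singular} if $\delta=0$. Then $a_\theta(1)=\beta\neq0$, so $a_\theta$ has finitely many zeros in $\DD\cup\TT$. Let $z_1,\dots,z_k$ be those in $\DD$, counted with multiplicity and ordered by increasing modulus. We write $k=k(\theta)$ and $P_\theta=\prod_j(z-z_j)$. A singular parameter is \emph{nonfundamental} if $k\ge1$. For $d\le2$ the map $w_d$ is injective on $\DD$, and therefore
\begin{equation}\label{kp}
k(\theta)\le\max(p,1)\qquad\text{if } d\le2.
\end{equation}

We call $\theta_0$ \emph{identified} if no other parameter under consideration has pseudo-spectrum $g_0$. If $f_0>0$ on $\TT$, which is automatic for $|\rho_0|<1$, the information matrix is $\cI=\frac12\int(\partial_\theta\log g_\theta)(\partial_\theta\log g_\theta)'$, evaluated at $\theta_0$.

\begin{proposition}\label{prop:id}
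If neither $d_0$ nor $1/d_0$ is an integer, then $\theta_0$ is identified in $\Xi$ for every $p$, and $\cI$ is nonsingular whenever $f_0>0$. For $(d,p)=(1/2,1)$ and for $(d,p)=(2,2)$ there are distinct parameters with $|\rho|<1$ and the same pseudo-spectrum, and no estimator is consistent at both.
\end{proposition}

The proof is in appendix \ref{app:id}. For $d=2$, one such pair is $(\phi_1,\phi_2,\sigma_\varepsilon^2,\sigma_{\eta\varepsilon})=(1.3,-0.4,0.25,-0.5)$ and $(0.8,0,1.4,-1)$, with any common $\sigma_\eta^2>1$. The argument of HTW takes $\phi$ as given by the reduced form, which is the step that fails in these examples.

\section{Likelihood representation and estimation}\label{sec:est}

For $\delta>0$ and $\nu\in\{0,q\}$ define
\begin{gather}
\ell_n(\theta)=-\tfrac12\log D_n(\theta)-\tfrac12Q_n(\theta),\qquad
Q_n(\theta)=\min_\mu\big\|\Sigma_\theta^{-1/2}T(w_d)(y-X\mu)\big\|^2,\nonumber\\
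D_n(\theta)=\det\Var_\theta(\Delta^\nu y_{\nu+1},\dots,\Delta^\nu y_n)=\det\Sigma_\theta\,\det(X_d'\Sigma_\theta^{-1}X_d).\label{Dn}
\end{gather}
Here $X_d$ holds the first $\nu$ columns of $T(w_{d-\nu})$, and the last equality is Jacobi's formula for complementary minors. For $\nu=0$, $\ell_n$ is, up to a constant, the exact log likelihood with $\mu$ concentrated out, so its maximizer is the ML estimator. For $\nu=q$ it is the marginal likelihood, which a Kalman filter with a diffuse prior on $\mu$ computes.

Let $\Psi$ be a compact set of admissible values of $(d,\phi,\sigma_\eta,\sigma_\varepsilon)$ that is the closure of its interior. Let $\Theta$ consist of these values combined with all $\rho\in[-1,1]$, and define $\Theta^\circ$ in the same way from the interior of $\Psi$. We assume $\theta_0\in\Theta^\circ$, which permits $\rho_0=\pm1$.

A maximizer over $\Theta$ need not exist. Let $\nu=0$, $q\ge1$, $\beta=-\sigma_\varepsilon$ and $\phi_1\ne1$. Then $a_\theta$ has a simple zero at the origin, so the range of $T(a_\theta)$ consists of all vectors with first entry zero. The intercept can put $T(w_d)(y-X\mu)$ into this range. Hence $Q_n$ stays bounded and $\ell_n\to\infty$ as $\delta\to0$, in every sample. We therefore take a floor $\delta_n>0$ with $\delta_n\to0$ and study
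\[
\hat\theta_n\in\arg\max\{\ell_n(\theta):\theta\in\Theta,\ \delta\ge\delta_n\},\qquad r=\lim_{n\to\infty}\frac{\log(1/\delta_n)}{2n}\in[0,\infty].
\]
Assuming that the limit exists costs nothing, since one may pass to subsequences.

Removing a neighborhood of the point just described does not solve the problem. We have $\det T(a_\theta)=a_\theta(0)^n$, and by Jensen's formula $\log|a_\theta(0)|$ falls short of $\int\log|a_\theta|$ at every nonfundamental parameter. This motivates the second of the two functions
\[
K(\theta)=\frac12\int\Big(\frac{g_0}{g_\theta}-1-\log\frac{g_0}{g_\theta}\Big),\qquad
G_r(\theta)=\sum_{\nu<j\le k(\theta)}\min\Big\{r,\log\frac1{|z_j|}\Big\},
\]
where $G_r=0$ at nonsingular parameters. Whether the gain $G_r$ is realized depends on the power series $Y(z)=\sum_{t\ge1}(y_t-\E y_t)z^{t-1}$, which converges in $\DD$ almost surely. The regressor $t^j$, $j\le1$, has the power series $w_{-j-1}$. Let $q(d)$ be the number of $j<q$ with $j\le d$, and define the random set
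\[
\cS=\Big\{\theta\text{ singular}:\ P_\theta\text{ divides } Y-\sum_{j<q(d)}\mu_jw_{-j-1}\text{ for some real }\mu_j\Big\}.
\]
Divisibility means that the quotient is analytic in $\DD$. Equivalently, $w_{q(d)}Y$ agrees modulo $P_\theta$ with a polynomial of degree less than $q(d)$. In particular, every singular $\theta$ with $k(\theta)\le q(d)$ belongs to $\cS$. Finally, put $c_0=-\frac12(1+\int\log f_0)$ and
\[
\Lambda_r(\theta)=c_0-K(\theta)+G_r(\theta)\,1\{\theta\in\cS\},
\]
with $\Lambda_r=-\infty$ wherever $K=\infty$.

\begin{theorem}[Limit of the likelihood]\label{th:lim}
Outside a null set that does not depend on the floor, the following holds for all $\theta\in\Xi$.
\begin{enumerate}
\item[(a)] If $G_r(\theta)<\infty$, $\theta_n\to\theta$ and $\delta(\theta_n)\ge\delta_n$, then $\limsup n^{-1}\ell_n(\theta_n)\le\Lambda_r(\theta)$.
\item[(b)] If $f_0>0$ on $\TT$, then for every neighborhood $U$ of $\theta$ in $\Xi$,
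\[
\liminf_{n\to\infty}\ \sup\{n^{-1}\ell_n(\tilde\theta):\tilde\theta\in U,\ \delta(\tilde\theta)\ge\delta_n\}\ \ge\ \Lambda_r(\theta).
\]
Without the condition on $f_0$, the left side is at least $c_0-K(\theta)$.
\end{enumerate}
\end{theorem}

For $r<\infty$ and $f_0>0$ this says that $\ell_n/n$ hypo-converges to $\Lambda_r$ on all of $\Xi$. The usual limit $c_0-K$ is thus correct for $r=0$ but not in general.

\begin{theorem}[Consistency]\label{th:cons}\
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{cond}
r=0\qquad\text{or}\qquad k(\theta)\le\nu\ \text{ for all singular }\theta\in\Theta.
\end{equation}
Then almost surely every limit point of $\hat\theta_n$ has pseudo-spectrum $g_0$. In particular, $\hat\theta_n\to\theta_0$ almost surely if $\theta_0$ is identified.
\item[(b)] Let $|\rho_0|<1$. For $r<\infty$ the conclusion of (a) holds almost surely on the event that $G_r<K$ throughout $\cS\cap\Theta$. For any $r$, $|\hat\rho_n|\to1$ almost surely on the event that $G_r>K$ somewhere in $\cS\cap\Theta^\circ$.
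\item[(c)] Let $d\le2$ on $\Theta$. If \eqref{cond} fails, there is a nonempty open set of $\theta_0$ with $|\rho_0|<1$ for which $|\hat\rho_n|\to1$ with positive probability. Hence $\hat\theta_n$ is consistent at every identified $\theta_0\in\Theta^\circ$ if and only if \eqref{cond} holds.
\item[(d)] Let $\nu=0$ and $r>0$, with any range of $d$. If $\Theta^\circ$ contains a singular parameter with $1\le k\le q(d)$ and no zero on $\TT$, then there is such an open set on which $|\hat\rho_n|\to1$ with probability one.
\end{enumerate}
\end{theorem}

Both theorems are proved in appendix \ref{app:lim}. For the ML estimator they show that a floor as small as $\exp(-n/\log n)$ suffices, whereas no exponential floor does. For the marginal likelihood with $q=2$ and $d\le2$, \eqref{kp} shows that the floor is irrelevant when $p\le2$. This bound on $p$ is sharp. Let $N$ be a monic cubic with three roots in $(0,1)$. For large $C$, the polynomial $N(w)-Cw$ has two negative roots and one root above $2^d$. Thus $a_\theta=-N(w_d)/(N(w_d)-Cw_d)$ defines a stable singular parameter with $p=k=3$.

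We turn to the limit distribution. Let $\cI_{\psi\psi}$ be the block of $\cI$ that belongs to $\psi$, and let $q_0$ be the number of $j<q$ with $j<d_0$. If $\theta_0$ is singular and $f_0>0$, put $k_0=k(\theta_0)$, let $\dot P_h$ be the derivative of $P_\theta$ at $\psi_0$ in direction $h$, and define
\[
\cH=\Big\{h:\ P_0\text{ divides }\dot P_h\,Y/P_0+\sum_{j<q_0}\mu_jw_{-j-1}\text{ for some real }\mu_j\Big\}.
\]
The function $Y/P_0$ is analytic by \eqref{red}.

\begin{theorem}[Limit distribution]\label{th:clt}
Let $\theta_0$ be identified, with $f_0>0$ on $\TT$ and $\cI$ nonsingular. Let $r=0$ and $\sqrt n\delta_n\to0$. Let $Z\sim\mathrm N(0,\cI^{-1})$ and $\bar Z\sim\mathrm N(0,\cI_{\psi\psi}^{-1})$ be independent of the data.
\begin{enumerate}
\item[(a)] If $|\rho_0|<1$, then $\sqrt n(\hat\theta_n-\theta_0)\dto Z$.
\item[(b)] If $|\rho_0|=1$ and $k_0=0$, the limit is the projection of $Z$, in the metric $\cI$, onto the half-space where the last coordinate is nonnegative.
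\item[(c)] If $|\rho_0|=1$, $k_0\ge1$ and $\nu=0$, then $\hat\delta_n=O_p(\delta_n)$ and $\hat\psi_n-\psi_0=O_p(n^{-1/2})$. If moreover $k_0\le q_0$ or $n\delta_n\to\infty$, then $\sqrt n(\hat\psi_n-\psi_0)\dto\bar Z$.
\item[(d)] If $|\rho_0|=1$, $k_0>q_0$, $\nu=0$, $n\delta_n\to0$ and $d_0\in(0,2]\setminus\{1\}$, then $\cH$ has codimension $k_0-q_0$ almost surely, and $\sqrt n(\hat\psi_n-\psi_0)$ converges in distribution to the projection of $\bar Z$ onto $\cH$ in the metric $\cI_{\psi\psi}$.
\end{enumerate}
In (a) and (b), the condition $r=0$ may be replaced by \eqref{cond}.
\end{theorem}

The proof is in appendix \ref{app:clt}. In (a) the estimator attains the information bound of the model with known $\mu$. In (c) it finds the boundary at the speed of the floor, and under the additional condition $\hat\psi_n$ has the covariance matrix that the spectrum gives when $\delta=0$ is known.

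\section{Implications for empirical applications}\label{sec:app}

\subsection*{Published estimates: close to nonfundamental models}

Table \ref{tab} starts from the rounded estimates for the fractional model in table 1 of HTW, where $n=232$, and sets $\delta=0$ while keeping $\psi$. In all four cases the resulting parameter has exactly one zero in $\DD$, so it lies in $\cS$. The last column is the leading term of its gain in profile log likelihood without a floor. We have not re-estimated the model, and we do not claim that the reported estimates are themselves spurious maxima.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrr}
 & $d$ & $\rho$ & $\delta$ & $z_1$ & $n\log(1/z_1)$\\ \hline
GDP & 1.32 & $-0.97$ & 0.020 & 0.60 & 117\\
industrial production & 1.66 & $-0.92$ & 0.022 & 0.80 & 51\\
investment & 1.28 & $-0.74$ & 0.234 & 0.96 & 9\\
consumption & 1.44 & $-0.99$ & 0.006 & 0.21 & 362\\ \hline
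\end{tabular}
\caption{Zeros implied by the estimates of HTW.}\label{tab}
\end{table}

Suppose that the GDP estimate is the true parameter, and let $\theta_1=(\psi_0,0)\in\Theta^\circ$. Up to rounding, $a_{\theta_1}=0.931(w_d-0.294)/(w_d+0.471)$. At each point of $\TT$ either $\operatorname{Re}w_d\le0$ or $|w_d|>0.67$, and in both cases $|a_{\theta_1}|>0.3$. Hence $K(\theta_1)\le\frac14\int\delta_0^2|a_{\theta_1}|^{-4}<0.013$, while $\log(1/z_1)\approx0.50$. By theorem \ref{th:cons}(b), the ML estimator satisfies $|\hat\rho_n|\to1$ almost surely for every $r\geq0.013$.

\subsection*{Estimation: two remedies}

The floor $\delta_n=n^{-3/4}$ gives consistency for every $p$ and every range of $d$, and it satisfies the rate conditions of theorem \ref{th:clt}(a)--(c). Alternatively, the marginal likelihood can be used with an arbitrarily small floor if $q=2$, $p\le2$ and $d\le2$. The second remedy covers the first three rows of table \ref{tab}. It does not cover unrestricted specifications with $p=3$ or $p=4$, which HTW use for consumption and in a robustness check.

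\section{Conclusion}\label{sec:con}

We derived the limit of the exact likelihood of the fractional trend-cycle model up to perfect correlation. It yields a condition for consistency that is sharp for $d\le2$, and under a subexponential floor we obtained limit distributions in the interior and on the boundary.

The results assume Gaussian shocks, and those on the estimator assume a compact set $\Psi$. We have not derived a limit distribution when $f_0$ vanishes on the unit circle or when identification fails. At a nonfundamental true parameter, the limit distribution also remains open for the marginal likelihood and for the cases not listed in theorem \ref{th:clt}(c) and (d).

\appendix

\section{Identification}\label{app:id}

\begin{proof}[Proof of proposition \ref{prop:id}]
Put $d=d_0$ and $s=1/(1-z)$. On $\TT$ we have $\bar s=1-s$, so $w_d$ and $\bar w_d$ equal $w=s^{-d}$ and $v=(1-s)^{-d}$. A rational identity between $w$ and $v$ persists under analytic continuation in $s\in\mathbb C\setminus\{0,1\}$. A suitable loop around $0$ multiplies $w$ by $\zeta=e^{2\pi id}\ne1$ and leaves $v$ unchanged. A loop around $1$ does the same with the roles exchanged. Write $\nabla F(w)=F(\zeta w)-F(w)$.

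A rational function with $F(w)=F(v)$ is constant. Indeed, a loop gives $\nabla F=0$, which settles irrational $d$. If $d=l/m$ in lowest terms, then $l\ge2$, and $F(w)$ is a rational function of $s^l$. It is invariant under $s\mapsto1-s$ and under a nontrivial rotation of $s$. These maps generate a nonzero translation, so $F$ is constant.

Suppose that $g_\theta=g_0$. Since $f_\theta(1)=\sigma_\eta^2>0$, the pole at $z=1$ shows that $\theta$ has order $d_0$. Write $a_\theta=A(w)$ and $a_0=A_0(w)$. These rational functions have nonzero derivatives at $0$, so $\nabla A$ and $\nabla A_0$ are nonzero. The difference $A(w)A(v)-A_0(w)A_0(v)$ is constant, and a loop gives $\nabla A(w)A(v)=\nabla A_0(w)A_0(v)$. With $R=A/A_0$ this reads $R(v)=\nabla A_0(w)/\nabla A(w)$. A loop around $1$ gives $\nabla R=0$. Hence $\nabla A=R\nabla A_0$ and $R(w)R(v)=1$. It follows that $R+1/R$ is constant, so $R=\pm1$. Since $A(1)-A(0)=\sigma_\varepsilon>0$, we get $A=A_0$. This determines $\beta$, $\sigma_\varepsilon$, $\phi$, and then $\delta$.

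Next suppose that a directional derivative of $\log g_\theta$ at $\theta_0$, denoted by a dot, vanishes. Only the derivative in $d$ is unbounded near $z=1$, so $\dot d=0$. With $S=\dot A/A_0$ we obtain $S(w)+S(v)=-\dot\delta/(A_0(w)A_0(v))$. Applying $\nabla$ in both variables gives $\dot\delta=0$. Then $S^2$ is constant, and $S(w)=-S(v)$ forces $S=0$. Thus the direction is zero.

For $d=1/2$ take $\beta=-1$, a common $\delta>0$, and $(\phi_1,\sigma_\varepsilon)=(4/9,7/9)$ or $(3/8,7/8)$. The two transfer functions are $(3w-5)/(4w+5)$ and $(4w-5)/(3w+5)$. Their ratio is $(16+9z)/(9+16z)$, which has modulus one on $\TT$. For the pair with $d=2$ given in the text, substituting $w=s^{-2}$ and $m=s(1-s)$ gives $f_\theta=\sigma_\eta^2+10(m-1)/(m^2-8m+20)$ in both cases. All four cycles are stable, because the roots of $\phi(1-w)$ are negative.

In these examples $T(f_\theta)-\Sigma_\theta$ is positive semidefinite. Its trace is at most $\sum_jj\,a_{\theta,j}^2$, where $a_{\theta,j}$ are the Taylor coefficients. The sum is finite because the derivative of $a_\theta$ is square integrable over $\DD$. The two covariance matrices are thus bounded below and differ by a matrix of bounded Frobenius norm. So the Kullback--Leibler divergence between the two laws is bounded in $n$, which rules out a consistent test.
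\end{proof}

\section{Limit of the likelihood and consistency}\label{app:lim}

Since $\ell_n$ does not depend on the true $\mu$, we set it to zero. Constants $c,C>0$ do not depend on $n$, but in this appendix they may depend on the sample path. We identify vectors and sequences with their power series. Let $\mathcal A$ be the set of functions that are analytic in $\DD$, continuous on its closure, and have real coefficients. The map $\theta\mapsto a_\theta\in\mathcal A$ is continuous in the supremum norm.

We use $\|T(F)\|\le\sup|F|$, and $T(F)T(F)'\preceq T(|F|^2)$ for $F\in\mathcal A$. From $T(w_b)=\exp(bT(\log(1-z)))$ we get
\begin{equation}\label{norm}
\|T(\log(1-z))\|\le1+\log n,\qquad\|T(w_b)\|\le(en)^{|b|}\quad(b\in\mathbb C).
\end{equation}
The Avram--Parter theorem on the distribution of singular values \citep[ch.\ 5]{BS} gives, for $a\in\mathcal A$ and $\epsilon>0$,
\begin{equation}\label{AP}
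n^{-1}\log\det(T(a)T(a)'+\epsilon I)\to\textstyle\int\log(|a|^2+\epsilon).
\end{equation}
For a monic polynomial $P$ with zeros in $|z|<\varrho<1$, let $\rem_PF$ be the remainder of an analytic function $F$ on division by $P$. By Hermite's integral formula it is jointly continuous in $P$ and in the restriction of $F$ to $|z|=\varrho$. The matrix $E_m$ deletes the first $m$ entries of a vector.

We say that a real sequence $x$ \emph{has spectrum} $g$ if $n^{-1}\sum_{t\le n}x_tx_{t+h}\to\int z^hg$ for all $h\ge0$.

\begin{lemma}\label{L:lln}
Let $x$ have spectrum $g$.
\begin{enumerate}
\item[(a)] Shifting $x$ or adding a null sequence preserves the spectrum. A filter $a\in\mathcal A$, or a real two-sided filter $a$ with exponentially decaying coefficients, turns it into $|a|^2g$.
\item[(b)] Let $A=T(F)$ with $F$ continuous, positive and symmetric, or let $A=T(a)T(a)'+\epsilon I$ and $F=|a|^2+\epsilon$ with $a\in\mathcal A$, $\epsilon>0$. Then $n^{-1}x'A^{-1}x\to\int g/F$.
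\item[(c)] Almost surely, $\Delta_+^dy$ has spectrum $|w_d|^2g_0$ for all $d>d_0-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x_n=o(\sqrt n)$. Part (a) is immediate for finite filters, and follows in general by uniform approximation in the first case and by truncation in the second. For trigonometric polynomials $F_i$,
\[
n^{-1}x'T(F_1)x\to\textstyle\int F_1g,\qquad \|T(F_1)\cdots T(F_m)x-T(F_1\cdots F_m)x\|=o(\sqrt n),
\]
since the two matrices differ only in corners of bounded size. Both relations extend to continuous $F_i$ by uniform approximation. Thus $AT(1/F)x=x+o(\sqrt n)$, and (b) follows because $A^{-1}$ is bounded.

For (c), first let $x=\Delta_+^{d_0-b}y$ with rational $b\in(0,1/2)$. The coefficients of $w_{-b}$ and $w_{-b}a_0$ are square summable, so $\E x_tx_{t+h}$ has the required limit. The covariance matrix of $x$ has trace $O(n)$ and, by \eqref{norm}, norm $O(n^{2b})$. Hence $\sum_{t\le n}x_tx_{t+h}$ has variance $O(n^{1+2b})$. Every $L^m$ norm of a centered Gaussian quadratic form is bounded by a multiple of its standard deviation, so the Borel--Cantelli lemma gives almost sure convergence. For other $d$, choose $b>d_0-d$ and apply the filter $w_{d-d_0+b}\in\mathcal A$.
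\end{proof}

From now on we fix a sample path for which (c) holds.

\begin{lemma}\label{L:det}
Let $\theta_n\to\theta$ and $\delta(\theta_n)>0$.
\begin{enumerate}
\item[(a)] If $\theta$ is nonsingular, then $n^{-1}\log D_n(\theta_n)\to\int\log f_\theta$.
\item[(b)] If $\theta$ is singular, $-\log\delta(\theta_n)/(2n)\to s\in[0,\infty]$ and $G_s(\theta)<\infty$, then
\[
\liminf n^{-1}\log D_n(\theta_n)\ge\textstyle\int\log f_\theta-2G_s(\theta).
\]
\item[(c)] If in (b) $s<\infty$ and $\psi(\theta_n)=\psi(\theta)$, then the right side is the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{norm} the singular values of $X_d$ lie in $[n^{-C},n^C]$. The claim follows from \eqref{Dn}, \eqref{AP} and $\|\Sigma_{\theta_n}-\Sigma_\theta\|\to0$.

(b) Let $m$ be the larger of $\min(\nu,k)$ and the number of $j$ with $\log(1/|z_j|)>s$. By Hurwitz's theorem, $a_{\theta_n}=P_nb_n$, where $P_n$ is a monic, possibly complex polynomial that tends to $P=\prod_{j\le m}(z-z_j)$, and $b_n\to b=a_\theta/P$ uniformly. Put $R=T(w_{\nu-d_n}b_n)$ and $F_j=E_jT(P_n)R$. By the definition of $D_n$ and \eqref{norm},
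\[
D_n(\theta_n)\ge\det\big(F_\nu F_\nu^*+n^{-C}\delta(\theta_n)I\big).
\]
The first $n-m$ columns of $E_mT(P_n)$ form a unit triangular matrix, so its rows have Gram determinant at least one. By eigenvalue interlacing, $\det F_mF_m^*$ is therefore at least the product of the $n-m$ smallest eigenvalues of $RR^*$. This gives
\[
\det F_mF_m^*\ge|\det R|^2\|R\|^{-2m}\ge n^{-C}|b_n(0)|^{2n}.
\]
If $m\ge\nu$, the rows of $F_m$ are rows of $F_\nu$, so the $n-m$ largest eigenvalues of $F_\nu F_\nu^*$ have product at least $\det F_mF_m^*$. If $m<\nu$, Fischer's inequality gives $\det F_\nu F_\nu^*\ge\|F_m\|^{-2(\nu-m)}\det F_mF_m^*$. In both cases
\[
D_n(\theta_n)\ge n^{-C}\delta(\theta_n)^{\max(m-\nu,0)}|b_n(0)|^{2n}.
\]
Since $\int\log|P|=0$, Jensen's formula gives $2\log|b(0)|=\int\log f_\theta+2\sum_{j>m}\log|z_j|$. The claim follows from the choice of $m$.

(c) Let $s_1\le s_2\le\dots$ be the singular values of $T(a_\theta)$. Fix $j\le k$ and $\varrho_j\in(|z_j|,1)$, and let $\Gamma$ be the $j\times n$ matrix that takes remainders modulo $\prod_{i\le j}(z-z_i)$. For a polynomial $v$ of degree less than $n$, the series $a_\theta v-T(a_\theta)v$ is divisible by $z^n$ and has $\ell^2$ norm at most $C\|v\|$. It is thus bounded by $C\varrho_j^n\|v\|$ on $|z|=\varrho_j$. As $a_\theta v$ has remainder zero, $\|\Gamma T(a_\theta)\|\le C\varrho_j^n$. The first $j$ columns of $\Gamma$ form the identity, so $\Gamma\Gamma^*\succeq I$, and the minimax principle gives $s_j\le C\varrho_j^n$. By \eqref{Dn}, for fixed $\epsilon>0$ and large $n$,
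\begin{align*}
D_n(\theta_n)&\le n^C\prod_{j>\nu}\big(s_j^2+\delta(\theta_n)\big)\\
&\le n^C\epsilon^{-\max(k,\nu)}\det\big(T(a_\theta)T(a_\theta)'+\epsilon I\big)\prod_{\nu<j\le k}\big(C\varrho_j^{2n}+\delta(\theta_n)\big).
\end{align*}
Apply \eqref{AP}, and then let $\epsilon\downarrow0$ and $\varrho_j\downarrow|z_j|$.
\end{proof}

\begin{lemma}\label{L:quad}
Let $\theta_n\to\theta=(\psi,\delta)$ and $\delta(\theta_n)>0$, possibly along a subsequence.
\begin{enumerate}
\item[(a)] $\liminf n^{-1}Q_n(\theta_n)\ge\int g_0/g_\theta$.
\item[(b)] If $\delta(\theta_n)\le e^{-cn}$ and $Q_n(\theta_n)\le Cn$, then $\theta\in\cS$.
\item[(c)] If $\theta\in\cS$, $f_\theta>0$ on $\TT$, $d>d_0-1/2$ and $(q,d)\ne(2,1)$, then
\[
\limsup_{n\to\infty}\ \sup_{\epsilon>0}\ n^{-1}Q_n(\psi,\epsilon)\le\textstyle\int g_0/g_\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an integer $m>\max(q,d,d_0)$ and put $x=E_mT(w_m)y$. This transformation annihilates $X$, so $Q_n(\theta_n)\ge x'\Var_{\theta_n}(x)^{-1}x$. The functions $|w_m|^2g_{\theta_n}$ converge uniformly to $|w_m|^2g_\theta$. Hence $\Var_{\theta_n}(x)\preceq T(|w_m|^2g_\theta+\epsilon)$ for large $n$, with a Toeplitz matrix of size $n-m$. By lemma \ref{L:lln} the lower limit is at least $\int|w_m|^2g_0/(|w_m|^2g_\theta+\epsilon)$. Now let $\epsilon\downarrow0$.

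For the other parts we use
\begin{equation}\label{var}
u'\Sigma_\theta^{-1}u=\min\big\{\|v\|^2+\|\tilde v\|^2:\ u=T(a_\theta)v+\sqrt\delta\,\tilde v\big\},
\end{equation}
and we write $M_\mu=\sum_{j<q}\mu_jw_{-j-1}$.

(b) By (a), $\int g_0/g_\theta<\infty$, so $d>d_0-1/2$. Lemma \ref{L:lln}(c) and \eqref{norm} give $\|y\|=O(n^{d+1/2})$. By \eqref{var} there are $\mu^{(n)}$ and vectors $v_n,\tilde v_n$ of norm $O(\sqrt n)$ such that the first $n$ coefficients of
\[
Y-M_{\mu^{(n)}}-w_{-d_n}\big(a_{\theta_n}v_n+\delta(\theta_n)^{1/2}\tilde v_n\big)
\]
vanish. In particular, $\|X\mu^{(n)}\|\le n^{d+1/2+o(1)}$. The displayed series is bounded by $n^C$ on each circle inside $\DD$. By the Schwarz lemma it tends to zero locally uniformly, and so does the term with $\tilde v_n$. Therefore
\[
Y-M_{\mu^{(n)}}-w_{-d_n}a_{\theta_n}v_n\to0\qquad\text{locally uniformly in }\DD.
\]
If $q(d)<q$, then $q=2$ and $d<1$. Since $\|X\mu\|\ge c|\mu_1|n^{3/2}$, the slope tends to zero and may be dropped from $M_{\mu^{(n)}}$. So in all cases we may take $\pi_n=w_{q(d)}M_{\mu^{(n)}}$ to be a polynomial of degree less than $q(d)$. If $k\le q(d)$ there is nothing to prove. Otherwise choose monic divisors $P_n$ of $a_{\theta_n}$ with $P_n\to P_\theta$. Taking remainders gives $\rem_{P_n}(w_{q(d)}Y)-\pi_n\to0$. Hence $\rem_{P_\theta}(w_{q(d)}Y)$ has degree less than $q(d)$, that is, $\theta\in\cS$.

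(c) Take $\mu$ from the definition of $\cS$, with any remaining coordinate zero, and let $u=w_d(Y-M_\mu)$. Only terms with $j<d$ occur in $M_\mu$, so the coefficients of $w_dM_\mu$ tend to zero. Thus $u$ has spectrum $|w_d|^2g_0$. Write $a_\theta=P_\theta b$, where $1/b\in\mathcal A$. The function $v=u/a_\theta$ is analytic in $\DD$. Its Taylor coefficients equal its Laurent coefficients in the annulus $\max_j|z_j|<|z|<1$. They are therefore obtained from those of $u/b$ by applying $1/P_\theta$, expanded in negative powers of $z$, and this filter has exponentially decaying coefficients. By lemma \ref{L:lln}(a), $v$ has spectrum $g_0/g_\theta$. The first $n$ coefficients satisfy $u=T(a_\theta)v$, so \eqref{var} gives $Q_n(\psi,\epsilon)\le\sum_{t\le n}v_t^2$.
\end{proof}

\begin{lemma}\label{L:move}
Let $\theta$ be singular, with $d\le2$ and $f_\theta>0$ on $\TT$. For $\tilde d$ near $d$ and every real monic polynomial $\tilde P$ of degree $k$ near $P_\theta$, there is a singular $\tilde\theta$ of order $\tilde d$ with $P_{\tilde\theta}=\tilde P$. It depends smoothly on $(\tilde d,\tilde P)$ and equals $\theta$ at $(d,P_\theta)$.
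\end{lemma}

\begin{proof}
The numerator of $a_\theta$ is $N(w_d)$ with $N(w)=\beta\phi(1-w)+\sigma_\varepsilon w$. Since $w_d$ is injective on $\DD$, we have $N=N_1\prod_j(w-w_d(z_j))$ for a polynomial $N_1$. Let $\tilde z_j$ be the zeros of $\tilde P$. Keep $\sigma_\varepsilon$ and put
\[
\tilde N=N_1\prod_j\big(w-w_{\tilde d}(\tilde z_j)\big),\qquad\tilde\beta=\tilde N(1)-\sigma_\varepsilon,\qquad\tilde\phi(1-w)=\big(\tilde N(w)-\sigma_\varepsilon w\big)/\tilde\beta .
\]
Then $\tilde\phi$ is real and $\tilde\phi(0)=1$. Its degree is at most $p$, also for $p=0$, because $N$ and $\tilde N$ have the same leading term. The coefficients are symmetric analytic functions of the $\tilde z_j$, hence smooth in $\tilde P$. Finally, $\tilde P$ divides $a_{\tilde\theta}$, which has exactly $k$ zeros in $\DD$ by Rouch\'e's theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:lim}]
Since $\int\log|w_d|=0$, we have $c_0-K(\theta)=-\frac12\int\log f_\theta-\frac12\int g_0/g_\theta$.

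(a) For nonsingular $\theta$, combine lemmas \ref{L:det}(a) and \ref{L:quad}(a). For singular $\theta$, assume that the upper limit exceeds $-\infty$. Pass to a subsequence along which it is attained and $-\log\delta(\theta_n)/(2n)\to s\le r$. By lemmas \ref{L:det}(b) and \ref{L:quad}(a), it is at most $c_0-K(\theta)+G_s(\theta)$. If $s=0$, then $G_s=0$. If $s>0$, lemma \ref{L:det}(b) also gives $Q_n(\theta_n)\le Cn$, so $\theta\in\cS$ by lemma \ref{L:quad}(b). As $G_s\le G_r$, the claim follows.

(b) We may assume $K(\theta)<\infty$, so $d>d_0-1/2$. For nonsingular $\theta$, bound $Q_n$ by its value at $\mu=0$ and use lemmas \ref{L:lln} and \ref{L:det}(a). This gives the lower bound $c_0-K(\theta)$. It extends to singular $\theta$, because $K(\psi,\epsilon)\to K(\psi,0)$ as $\epsilon\downarrow0$ by monotone convergence.

Now let $f_0>0$ and $\theta\in\cS$. A zero of $a_\theta$ on $\TT$ would make $K(\theta)$ infinite, so $f_\theta>0$. If $(q,d)\ne(2,1)$, apply lemmas \ref{L:det}(c) and \ref{L:quad}(c) at $(\psi,\max(\delta_n,e^{-2sn}))$ and let $s\to\infty$. This gives the lower bound $\Lambda_r(\theta)$. If $(q,d)=(2,1)$, lemma \ref{L:move} provides singular $\tilde\theta\to\theta$ with $\tilde d>1$ and the same zeros. They lie in $\cS$, have the same $G_r$, and satisfy $K(\tilde\theta)\to K(\theta)$. The bound at $\tilde\theta$ therefore implies the bound at $\theta$.
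\end{proof}

\begin{proof}[Proof of theorem \ref{th:cons}]
Theorem \ref{th:lim}(b) at $\theta_0$ gives $\liminf\ell_n(\hat\theta_n)/n\ge c_0$. By theorem \ref{th:lim}(a), any limit point $\theta$ with $G_r(\theta)<\infty$ then satisfies $\Lambda_r(\theta)\ge c_0$. Under \eqref{cond} we have $G_r=0$ on $\Theta$, and on the first event in (b) the limit point cannot lie in $\cS$. In both cases $K(\theta)=0$, that is, $g_\theta=g_0$. On the second event in (b), the lower limit exceeds $c_0$, so all limit points are singular. This proves (a) and (b).

In (c) we have $r>0$ and a singular parameter in $\Theta$ with $k>\nu$. By Hurwitz's theorem there is also such a parameter $\theta_1$ in $\Theta^\circ$. The function $a_{\theta_1}-\beta$ is real at only countably many points of $\TT$, so after a small change of $\beta$ we have $f_{\theta_1}>0$. In (d) such a $\theta_1$ is given. The function $K$ is jointly continuous in $(\theta_0,\theta)$ at $(\theta_1,\theta_1)$, where it vanishes, and $G_r$ is bounded away from zero at singular parameters near $\theta_1$. Hence there is an open neighborhood $U\subset\Theta^\circ$ of $\theta_1$ with $G_r(\theta)>K(\theta)$ for all $\theta_0\in U$ and all singular $\theta\in U$. Let $\theta_0\in U$ be nonsingular. By (b), $|\hat\rho_n|\to1$ whenever $\cS$ meets $U$. In (d) this always happens, since $\theta_1\in\cS$.

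For (c), choose $\varrho<1$ larger than the moduli of the zeros of $P_{\theta_1}$. We have $Y=w_{-d_0}(a_0\xi+\sqrt{\delta_0}\,\tilde\xi)$. The series $\tilde\xi$ comes arbitrarily close on $|z|\le\varrho$ to any given real power series on $\DD$ with positive probability, because its leading coefficients have a positive density and its independent tail is small. Conditioning on $\xi$, we see that $Y$ is arbitrarily close to $P_{\theta_1}$ on this disk with positive probability. Its zeros there then define a real monic polynomial $\tilde P$ near $P_{\theta_1}$. Lemma \ref{L:move} gives a singular $\tilde\theta\in U$ with $P_{\tilde\theta}=\tilde P$, and $\tilde\theta\in\cS$ because $\tilde P$ divides $Y$. The equivalence follows, since every nonempty open set contains identified parameters by proposition \ref{prop:id}.
\end{proof}

\section{Limit distribution}\label{app:clt}

We prove theorem \ref{th:clt}. Again the true $\mu$ is zero. By theorem \ref{th:cons}, $\hat\theta_n\to\theta_0$. Let $\hat\mu$ attain $Q_n(\hat\theta_n)$.

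\emph{Step 1: a regular criterion.} In cases (a) and (b) put $b_\theta=a_\theta$. In cases (c) and (d), $a_\theta$ has $k_0$ zeros in $\DD$ for all $\psi$ near $\psi_0$, and by the argument principle their monic polynomial $P_\psi$ is holomorphic in $\psi$. Put $P_\psi^\sharp(z)=z^{k_0}P_\psi(1/z)$, $B=P_\psi/P_\psi^\sharp$ and $b_\theta=a_\theta/B$. For real $\psi$, $B$ is a Blaschke product and $1/b_\theta\in\mathcal A$. In all cases define
\[
\Omega_\theta=T(b_\theta)T(b_\theta)'+\delta I,\qquad A_\theta=T(w_{d-d_0})'\,\Omega_\theta^{-1}\,T(w_{d-d_0}).
\]
In (a) and (b), $\Sigma_\theta=\Omega_\theta$. In (c) and (d), multiplication by $B$ is an isometry of the Hardy space $H^2$, and the orthogonal complement of its range is spanned by $z^j/P_\psi^\sharp$, $j<k_0$. Let the columns of $V_\infty$ be the coefficients of their Gram--Schmidt orthonormalization. They are smooth in $\psi$ and decay exponentially. With $V$ the first $n$ rows of $V_\infty$, we have $T(B)T(B)'=I-VV'$, so
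\begin{equation}\label{rank}
\Sigma_\theta=\Omega_\theta-T(b_\theta)VV'T(b_\theta)',\qquad\|I-V'V\|\le Ce^{-cn}.
\end{equation}
With $u_0=T(w_{d_0})y$ and $m=T(w_{d_0})X\mu$, put
\[
R_n(\theta,m)=\log\det\Omega_\theta+(u_0-m)'A_\theta(u_0-m).
\]

\emph{Step 2: its expansion.} We have $\Omega_0\succeq cI$. Hence $\|\Omega_0^{-1}(\Omega_\theta-\Omega_0)\|\le1/2$ for all $n$ on a complex ball around $\theta_0$ of small radius $\kappa<1/12$. On this ball $R_n$ is holomorphic in $\theta$, where primes denote transposes without conjugation. Also $w_{d-d_0+\kappa}$ is uniformly bounded, so lemma \ref{L:lln}(c) gives $\|T(w_{d-d_0})u_0\|\le C\|T(w_{-\kappa})u_0\|=O(\sqrt n)$. Thus $R_n(\theta,0)/n$ is almost surely uniformly bounded. At real points with $\delta>0$ it converges to $2K(\theta)-2c_0$, by \eqref{AP} and lemma \ref{L:lln}. By Vitali's theorem its derivatives converge locally uniformly. In particular, its Hessian tends to $2\cI$ along every sequence $\theta_n\to\theta_0$.

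A directional derivative of $R_n(\cdot,0)$ at $\theta_0$ equals $u_0'\dot Au_0-\tr(\dot A\Omega_0)$. By \eqref{norm}, the first and second derivatives of $A_\theta$ at $\theta_0$ have norms $O(\log n)$ and $O(\log^2n)$. If $u_0$ had covariance $\Omega_0$, then $-R_n(\cdot,0)/2$ would be a correctly specified log likelihood. The gradient of $R_n$ would be centered, with covariance twice the expected Hessian. By \eqref{rank} these identities hold up to $O(\log^2n)$. The Hessian divided by $n$ has variance $o(1)$, so its mean also tends to $2\cI$. A Gaussian quadratic form whose operator norm is negligible relative to its standard deviation is asymptotically normal. Therefore
\[
Z_n=-\tfrac12n^{-1/2}\cI^{-1}\partial_\theta R_n(\theta_0,0)\dto Z .
\]
Setting finitely many shocks to zero changes $Z_n$ by $o_p(1)$, so the convergence holds jointly with $Y$, with $Z$ independent of $Y$. Writing $h=\sqrt n(\theta-\theta_0)$, we obtain on shrinking neighborhoods of $\theta_0$
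\begin{equation}\label{exp0}
R_n(\theta,0)-R_n(\theta_0,0)=h'\cI h-2h'\cI Z_n+o_p(\|h\|^2).
\end{equation}

Let the columns of $W$ be an orthonormal basis of the range of $T(w_{d_0})X$. By \eqref{norm}, $\|A_\theta\|\le Cn^{2\kappa}$ and $\E\|W'A_\theta u_0\|^2\le Cn^{4\kappa}$ on the complex ball, and $A_\theta\succeq cn^{-2\kappa}I$ at its real points. On the ball of half the radius, a holomorphic function and its gradient are bounded by a multiple of its $L^2$ norm over the full ball. So $A_\theta$, $W'A_\theta u_0$ and their gradients are uniformly $O_p(n^{2\kappa})$ there. It follows that
\begin{equation}\label{crude}
\min_mR_n(\theta,m)\ge R_n(\theta,0)-O_p(n^{6\kappa})
\end{equation}
uniformly on the smaller real ball, and that, uniformly in $\|h\|\le n^{4\kappa}$ and in $m$,
\begin{equation}\label{exp}
R_n(\theta,m)-R_n(\theta_0,0)=h'\cI h-2h'\cI Z_n+m'A_0m-2m'A_0u_0+o_p(1+\|h\|^2+\|m\|^2).
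\end{equation}
Here $A_0\succeq cI$ and $W'A_0u_0=O_p(1)$. Suppose that the left side of \eqref{exp} is at most $O_p(\log n)$ at $(\hat\theta_n,\hat m)$. Then \eqref{exp0} and \eqref{crude} give $\hat h=O_p(n^{3\kappa})$, so \eqref{exp} applies. If it is at most $O_p(1)$, then \eqref{exp} gives $\hat h=O_p(1)$ and $\hat m=O_p(1)$. In that case $\hat\mu=O_p(1)$ as well, since the first $q$ rows of $T(w_{d_0})X$ form a fixed invertible matrix.

\emph{Step 3: cases (a) and (b).} Here $-2\ell_n=\min_mR_n$ for $\nu=0$. For $\nu=q$ one adds a constant and $\log\det(W'A_\theta W)$, which is $O(\log n)$ on the real ball and varies by $o(1)$ on $\|h\|\le n^{4\kappa}$. Comparing $\hat\theta_n$ with $(\psi_0,\max(\delta_0,\delta_n))$ and using step 2, we find that $\hat h$ and $\hat m$ are $O_p(1)$. By \eqref{exp}, $\hat h$ minimizes $(h-Z_n)'\cI(h-Z_n)$ up to $o_p(1)$, subject to the last coordinate being at least $\sqrt n(\delta_n-\delta_0)$. This bound tends to $-\infty$ in (a) and to $0$ in (b), which proves both parts. The condition $r=0$ was used only for consistency.

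\emph{Step 4: the singular term in cases (c) and (d).} Put $J=T(1/b_\theta)T(1/b_\theta)'$, so that $\Omega_\theta=T(b_\theta)(I+\delta J)T(b_\theta)'$. By \eqref{rank} and the Woodbury formula, $-2\ell_n(\theta)$ is the minimum over $\mu$ of
\begin{equation}\label{wood}
R_n(\theta,m)+\log\det H+\gamma'H^{-1}\gamma,
\end{equation}
where
\[
H=I-V'V+\delta V'J(I+\delta J)^{-1}V,\qquad\gamma=V'(I+\delta J)^{-1}T(w_d/b_\theta)(y-X\mu).
\]
Since $r=0$, we have $\|I-V'V\|=o(\delta_n)$. Hence $H/\delta$ tends to a fixed positive definite matrix as $n\to\infty$ and $\theta\to\theta_0$ with $\delta\ge\delta_n$.

Let $\Phi(\psi,\mu)$ be $V_\infty'$ applied to the coefficients of $w_d(Y-M_\mu)/b_\theta$. The columns of $V_\infty$ span the functionals that evaluate a power series at the zeros of $P_\psi$, with derivatives at multiple zeros. Therefore
\[
\Phi(\psi,\mu)=C_\psi\rem_{P_\psi}(Y-M_\mu)
\]
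with a smooth invertible matrix $C_\psi$. So $\Phi$ is smooth in $\psi$, affine in $\mu$ and free of $n$. Moreover $\Phi(\psi_0,0)=0$, because $Y=w_{-d_0}a_0\xi$. On sets where $h$ and $m$ are bounded and $\delta\ge\delta_n$,
\begin{equation}\label{gam}
\gamma=\Phi(\psi,\mu)+O_p(e^{-cn}+\delta\log n)=\Phi(\psi,\mu)+o_p(\sqrt\delta).
\end{equation}
The first error is the tail of the series that defines $\Phi$. The second is $\delta$ times a $k_0\times n$ matrix applied to $u_0-m$. This matrix is within $O(n^{-1/2}\log n)$ of its bounded, nonrandom value at $\theta_0$, and $\|u_0\|=O_p(\sqrt n)$.

Compare \eqref{wood} at the estimator with its value at $(\psi_0,\delta_n)$ and $\mu=0$. By \eqref{exp0} and \eqref{gam},
\[
R_n(\hat\theta_n,\hat m)-R_n(\theta_0,0)+k_0\log(\hat\delta_n/\delta_n)+\hat\gamma'\hat H^{-1}\hat\gamma\le o_p(1).
\]
The last two terms on the left are nonnegative. By step 2, $\hat h$, $\hat m$ and $\hat\mu$ are $O_p(1)$, and so is the difference of the two values of $R_n$. It follows that $\hat\delta_n=O_p(\delta_n)$ and $\Phi(\hat\psi_n,\hat\mu)=O_p(\sqrt{\delta_n})$. This proves the rates in (c).

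\emph{Step 5: the limits in (c) and (d).} From now on $h=\sqrt n(\psi-\psi_0)$ and $|h|^2=h'\cI_{\psi\psi}h$. Put $\bar Z_n=\cI_{\psi\psi}^{-1}(\cI Z_n)_\psi$, so that $\bar Z_n\dto\bar Z$. Suppose that $(\psi^*,\mu^*)$ satisfies $h^*=O_p(1)$ and $m^*=\hat m+o_p(1)$, and that $\Phi(\psi^*,\mu^*)$ is either zero or equal to $\Phi(\hat\psi_n,\hat\mu)+o_p(\sqrt{\delta_n})$. Comparing \eqref{wood} at the estimator with its value at $(\psi^*,\hat\delta_n,\mu^*)$, and using \eqref{exp}, \eqref{gam} and $\sqrt n\hat\delta_n=o_p(1)$, we get
\begin{equation}\label{comp}
|\hat h-\bar Z_n|^2\le|h^*-\bar Z_n|^2+o_p(1).
\end{equation}
For $j<q_0$ we have $\Delta_+^{d_0}t^j\to0$. Changing these coordinates of $\mu$ by $O_p(n^{-1/2})$ thus changes $m$ by $o_p(1)$. Also, for $l\le\min(k_0,q)$ the map $(\mu_j)_{j<l}\mapsto\rem_{P_\psi}M_\mu$ is injective, because $w_lM_\mu$ is then a polynomial of degree less than $l$.

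If $n\delta_n\to\infty$, take $h^*=\bar Z_n$ and $\mu^*=\hat\mu$. Then $\Phi$ changes by $O_p(n^{-1/2})=o_p(\sqrt{\delta_n})$. If $k_0\le q_0$, take $h^*=\bar Z_n$ and change the first $k_0$ coordinates of $\hat\mu$ by $O_p(n^{-1/2})$ so that $\Phi$ is unchanged. In both cases \eqref{comp} gives $\hat h=\bar Z_n+o_p(1)$, which completes (c).

In (d), if $q_0<q$ then $q=2$ and $d_0<1$. In that case $\|X\hat\mu\|=O_p(n^{d_0})$ by \eqref{norm}, so $\hat\mu_1=O_p(n^{d_0-3/2})=o_p(n^{-1/2})$. For bounded $h$,
\[
\rem_{P_\psi}Y=\rem_{P_\psi}\big((P_0-P_\psi)Y/P_0\big)=-n^{-1/2}\rem_{P_0}(\dot P_hY/P_0)+O_p(n^{-1}).
\]
Since $\Phi(\hat\psi_n,\hat\mu)=o_p(n^{-1/2})$, the injectivity above gives $\hat\mu_j=O_p(n^{-1/2})$ for $j<q_0$, and the distance of $\hat h$ from $\cH$ is $o_p(1)$.

By lemma \ref{L:move}, $h\mapsto\dot P_h$ maps onto the polynomials of degree less than $k_0$. Almost surely $Y/P_0=w_{-d_0}(a_0/P_0)\xi$ does not vanish at any zero of $P_0$. So $h\mapsto\rem_{P_0}(\dot P_hY/P_0)$ is onto as well, and $\cH$ has codimension $k_0-q_0$. Let $h^\dagger$ be the projection of $\bar Z_n$ onto $\cH$, with coefficients $\mu_j^\dagger$ as in the definition of $\cH$. Put $\mu_j^*=n^{-1/2}\mu_j^\dagger$ for $j<q_0$ and $\mu^*_j=\hat\mu_j$ otherwise. Then $m^*=\hat m+o_p(1)$ and $\Phi(\psi_0+n^{-1/2}h^\dagger,\mu^*)=o_p(n^{-1/2})$. As $\partial_\psi\Phi(\psi_0,0)$ is onto, the implicit function theorem gives, with probability tending to one, a solution of $\Phi(\psi^*,\mu^*)=0$ with $h^*=h^\dagger+o_p(1)$. Now \eqref{comp} and Pythagoras' theorem give $\hat h=h^\dagger+o_p(1)$. Part (d) follows from the joint convergence of $(Z_n,Y)$. \qed

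\end{document}
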